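# A short algebraic proof of the Abhyankar–Jung theorem for weighted homogeneous discriminants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rond extended the Abhyankar–Jung theorem to polynomials over $k[[x_1,\dots,x_n]]$ whose discriminant is a weighted homogeneous polynomial times a unit. His proof uses complex analysis and Artin approximation. We give a short algebraic proof that treats all fields of characteristic zero and all positive real weights at once. The Euler derivations preserve the integral closure of the power series ring in the splitting field, and their generalized eigenspaces grade it. The theorem follows directly from this grading.

## 1. Introduction

Let $k$ be a field of characteristic zero. Let $A=k[[x_1,\dots,x_n]]$, with maximal ideal $\mathfrak m$ and fraction field $K$. Fix weights $\alpha\in\mathbb R_{>0}^n$ and put
$$\Sigma=\sum_i\mathbb Z_{\ge0}\alpha_i,\qquad \Gamma=\sum_i\mathbb Z\alpha_i,\qquad N=\operatorname{rank}\Gamma .$$

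Let $A_\lambda$ be the span of the monomials $x^\beta$ with $\langle\alpha,\beta\rangle=\lambda$. Its elements are the *homogeneous* polynomials of degree $\lambda$. The monomial valuation $\nu$ sends a series to the least degree of its monomials. Let $\widehat K$ be the completion of $K$ for $\nu$, and let $\widehat V$ be its valuation ring.

Following [R1], an element algebraic over $\widehat K$ is *integral homogeneous* if, for some $\lambda$, its minimal polynomial over $\widehat K$ has the form
$$Z^s+a_1Z^{s-1}+\dots+a_s,\qquad a_i\in A_{i\lambda}.\tag{1}$$

**Theorem 1.** *Let $P\in A[Z]$ be monic with discriminant $\Delta=\delta u$, where $\delta\ne0$ is a homogeneous polynomial and $u\in A$ is a unit. Let $L$ be the splitting field of $P$ over $K$, and let $B$ be the integral closure of $A$ in $L$.*

*(a) The minimal polynomial over $K$ of every element of $L$ is irreducible over $\widehat K$. In particular, the monic irreducible factors of $P$ in $A[Z]$ remain irreducible in $\widehat V[Z]$.*

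*(b) There are integral homogeneous elements $\gamma_1,\dots,\gamma_N\in B$ and a nonzero homogeneous polynomial $c\in k[x]$ such that*
$$B\subset \tfrac1c\,A[\gamma_1,\dots,\gamma_N].$$
*In particular, all roots of $P$ lie in $\frac1cA[\gamma_1,\dots,\gamma_N]$.*

This contains Rond's generalized Abhyankar–Jung theorem [R1, Theorems 7.5 and 7.7] in full.

### Previous proofs

When $\delta$ is a monomial, the result follows from the theorem of Jung [J] and Abhyankar [Ab]. Later proofs of that theorem include [KV], [PR] and [BCR]. Tougeron [T] proved the irreducibility statement for convergent complex series and $\alpha=(1,\dots,1)$.

The general case is due to Rond [R1]. His proof has four stages.

1. He expands the roots by a generalized Newton–Puiseux method.
2. He bounds their denominators by an Eisenstein-type theorem, and proves a convergent version of that theorem.
3. For convergent complex series and integer weights, he uses estimates outside horn-shaped regions, a monodromy argument and Riemann's extension theorem.
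4. He reaches the general case by approximating the weights, embedding the coefficients in $\mathbb C$, applying Artin approximation and descending the coefficient field.

The survey [R2] simplifies the Eisenstein step, and sketches a proof of the irreducibility statement over $\mathbb C$ that is still topological. I know of no other proof of the general case.

### What is new

The proof below, which occupies Sections 2–4, uses none of these four stages. It also does not assume the Newton–Puiseux or Abhyankar–Jung theorems, which come out as corollaries.

It gives somewhat more than [R1]. The ring $B$ is itself a completed graded ring (Proposition 3), the $\gamma_i$ lie in the splitting field, and (b) needs no separate extension of $k$.

The new point is the route to the theorem. The tools are classical, and each is proved here in the form needed:

- Lemma 2 is a case of the lifting theorem for derivations of Zariski and Scheja–Storch [SS]. See [K] for its history and generalizations.
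- Obtaining a grading from the Jordan decomposition of a derivation is a familiar idea in singularity theory [Sa, SW].
- The use of primitive elements to reduce to $N$ generators comes from [R1, Proposition 3.28].

The appendix is not needed for Theorem 1. It gives a short common proof of the other two principal results of [R1], Theorems 4.2 and 5.12.

### Textbook facts

Put $G=\operatorname{Gal}(L/K)$ and $g=|G|$. Since $A$ is normal, $B^G=A$. Besides linear algebra and Nakayama's lemma, we use the following.

- **(F1)** If $e_1,\dots,e_g\in B$ form a $K$-basis of $L$, then $c=\det(\sigma e_j)_{\sigma,j}^2$ is a nonzero element of $A$, and $cB\subset\sum_j Ae_j$. Hence $B$ is a finite $A$-module, so it is Noetherian and $\mathfrak m$-adically complete.
- **(F2)** A normal Noetherian domain is the intersection of its localizations at primes of height one. These are discrete valuation rings.
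- **(F3)** In characteristic zero, a derivation of a field extends uniquely to any algebraic extension.
- **(F4)** If $a,b$ are algebraic over a field $F\supset\mathbb Q$, then $F(a,b)=F(a+qb)$ for all but finitely many $q\in\mathbb Q$.

## 2. Derivations tangent to the discriminant preserve $B$

**Lemma 2.** *Let $D$ be a derivation of $A$ with $D\Delta\in\Delta A$. Then its extension to $L$ satisfies $DB\subset B$.*

*Proof.* Let $z_1,\dots,z_d$ be the roots of $P$. For $b\in B$, the interpolation polynomial
$$\Phi(Y_1,\dots,Y_d)=\sum_{\sigma\in G}\sigma(b)\prod_{i=1}^d\frac{P(Y_i)}{Y_i-\sigma z_i}$$
has coefficients in $B^G=A$. At $(z_1,\dots,z_d)$ only the term $\sigma=1$ survives, and its value is $b\prod_iP'(z_i)=\pm b\Delta$. So $\Delta B\subset A[z_1,\dots,z_d]$.

Applying $D$ to $P(z_i)=0$ gives $P'(z_i)Dz_i\in B$, hence $Dz_i\in\Delta^{-1}B$. Therefore $DB\subset B[1/\Delta]$.

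By (F2), it remains to show that $D$ preserves $O=B_{\mathfrak p}$ for each height one prime $\mathfrak p$ containing $\Delta$. Let $t$ be a uniformizer of $O$. Since $B$ is finite over $A$ and $DA\subset A$, we have $t^mDB\subset O$ for some $m\geq0$. The quotient rule then gives $t^mDO\subset O$.

Take the least $m\ge0$ with $t^mDO\subset O$, and suppose that $m\ge1$. Put $D'=t^mD$, and write $\Delta=\varepsilon t^\ell$ with $\varepsilon\in O^\times$ and $\ell\ge1$. Then
$$\ell\,\frac{D't}{t}=\frac{D'\Delta}{\Delta}-\frac{D'\varepsilon}{\varepsilon}\in O .$$
So $D't\in tO$, and $D'$ induces a derivation of the field $O/tO$.

This derivation kills the image of $A$, because $D'A\subset tO$. The field $O/tO$ is algebraic over the fraction field of that image, so the derivation is zero by (F3). Thus $D'O\subset tO$, that is, $t^{m-1}DO\subset O$. This contradicts the choice of $m$. ∎

## 3. The grading of $B$

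**Proposition 3.** *There are $G$-stable $k$-subspaces $B_\lambda\subset B$, for $\lambda\in\frac1g\Sigma$, such that:*

*(i) every $b\in B$ is uniquely an $\mathfrak m$-adically convergent sum $\sum_\lambda b_\lambda$ with $b_\lambda\in B_\lambda$;*

*(ii) $B_\lambda B_\mu\subset B_{\lambda+\mu}$;*

*(iii) $B_\lambda\cap A=A_\lambda$.*

*Proof.* **Euler derivations.** Choose a basis of $\Gamma$. It identifies $\mathbb Q\Gamma\subset\mathbb R$ with $\mathbb Q^N\subset k^N$, and each $\alpha_i$ with a vector $(\alpha_{i1},\dots,\alpha_{iN})\in\mathbb Z^N$. Put
$$D_r=\sum_{i=1}^n\alpha_{ir}\,x_i\frac{\partial}{\partial x_i}\qquad(1\le r\le N).$$
On $A_\lambda$, the derivation $D_r$ is multiplication by the coordinate $\lambda_r$. Hence
$$\frac{D_r\Delta}{\Delta}=\frac{D_r\delta}{\delta}+\frac{D_ru}{u}\in A.$$

By Lemma 2, the $D_r$ preserve $B$. They also preserve $\mathfrak m$, so they act on the finite-dimensional $k$-spaces $B/\mathfrak m^jB$. By uniqueness in (F3), they commute with each other and with $G$.

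**Eigenspaces.** Let $k'$ be the field generated over $k$ by the eigenvalues of all the $D_r$ on all the spaces $B/\mathfrak m^jB$. We shall see that $k'=k$.

The space $\mathfrak m^jB/\mathfrak m^{j+1}B$ is the sum of the images of $B/\mathfrak mB$ under multiplication by the $x^\beta$ with $|\beta|=j$. Also
$$D_r(x^\beta b)=x^\beta\Big(D_r+\sum_i\alpha_{ir}\beta_i\Big)b.$$
So every eigenvalue differs by an integer from an eigenvalue on $B/\mathfrak mB$. In particular $k'/k$ is finite.

Put $B'=B\otimes_kk'$. This ring is $\mathfrak m$-adically complete, and it is reduced because $k'/k$ is separable. Extend the actions of $G$ and the $D_r$ to it $k'$-linearly. Decompose into joint generalized eigenspaces of the $D_r$:
$$B'/\mathfrak m^jB'=\bigoplus_{\lambda\in k'^N}W_{j,\lambda}.$$
The projections map $W_{j+1,\lambda}$ onto $W_{j,\lambda}$. Setting $B'_\lambda=\varprojlim_jW_{j,\lambda}$, we get $B'=\prod_\lambda B'_\lambda$. This is (i) for $B'$. The sums converge because, for each $j$, only finitely many $W_{j,\lambda}$ are nonzero.

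Each $B'_\lambda$ is $G$-stable. Property (ii) for $B'$ follows from Leibniz's formula
$$(D_r-\lambda_r-\mu_r)^s(ab)=\sum_i\binom si\,(D_r-\lambda_r)^ia\cdot(D_r-\mu_r)^{s-i}b,$$
applied in each $B'/\mathfrak m^jB'$.

We have $B'^G=k'[[x]]$ and $A_\lambda\subset B'_\lambda$. By uniqueness in (i), the expansion of an element of $k'[[x]]$ is its usual expansion in homogeneous polynomials. Hence
$$(B'_\lambda)^G=A_\lambda\otimes_k k'\ \text{ if }\lambda\in\Sigma,\qquad (B'_\lambda)^G=0\ \text{ otherwise}.\tag{2}$$

**The eigenvalues are rational.** Suppose that $W_{j,\lambda}\ne0$ for some $j$. Then there is a nonzero $b\in B'_\lambda$. It is a root of
$$\prod_{\sigma\in G}(Z-\sigma b)=Z^g+a_1Z^{g-1}+\dots+a_g,\qquad a_i\in(B'_{i\lambda})^G .$$
Since $b^g\ne0$, some $a_i$ is nonzero. By (2), $i\lambda\in\Sigma$, so $\lambda\in\mathbb Q^N$.

Therefore $k'=k$ and $B'=B$, and (2) gives (iii). Finally, $B$ is a domain, so $a_g=\pm\prod_\sigma\sigma b$ is nonzero. Hence $\lambda\in\frac1g\Sigma$. ∎

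By (i), the $B_\lambda$ span $B/\mathfrak mB$. Nakayama's lemma gives:

**(iv)** *$B$ is generated as an $A$-module by finitely many elements of $\bigcup_\lambda B_\lambda$.*

## 4. Proof of Theorem 1

We again regard the degrees as real numbers. The set $\frac1g\Sigma$ has only finitely many elements below any given bound.

### Part (a)

For nonzero $b\in B$, put $v(b)=\min\{\lambda:b_\lambda\neq0\}$. By (ii), and because $B$ is a domain, the lowest term of a product is the product of the lowest terms. So $v$ defines a valuation of $L$. It extends $\nu$ by (iii), and it is $G$-invariant because the $B_\lambda$ are $G$-stable.

Thus $G$ acts on $L$ by isometries. The action extends to the completion $\widehat L$, where it fixes pointwise the closure $\widehat K$ of $K$. A polynomial over $\widehat K$ that vanishes at $z\in L$ therefore vanishes on the whole orbit $Gz$. Hence
$$\prod_{z'\in Gz}(Z-z')\tag{3}$$
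is the minimal polynomial of $z$ over $\widehat K$ as well as over $K$.

A monic irreducible factor of $P$ in $A[Z]$ is irreducible over $K$, since $A$ is normal. It has a root in $L$, so it is irreducible over $\widehat K$, and hence in $\widehat V[Z]$. ∎

For $z\in B_\lambda$, the polynomial (3) has the form (1), by (ii) and (iii). So **every element of $B_\lambda$ is integral homogeneous**.

### Part (b)

By (iv), finitely many integral homogeneous elements already generate $B$, with no denominator. It remains to reduce their number to $N$.

**Lemma 4.** *Let $E/F$ be a finite extension of fields of characteristic zero, generated by a subgroup $H\subset E^\times$. Let $\deg$ be a homomorphism from $H$ onto a free abelian group of rank $N\ge1$. Suppose that the elements of each given degree form, together with $0$, a $\mathbb Q$-vector space. Then $E$ is generated over $F$ by $N$ elements of $H$.*

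*Proof.* Among the tuples $(\gamma_1,\dots,\gamma_N)$ in $H$ whose degrees form a basis, choose one for which $E_0=F(\gamma_1,\dots,\gamma_N)$ has the largest degree over $F$.

Let $h\in H$. Multiply it by a Laurent monomial in the $\gamma_i$ to get $h'$ with $\deg h'=\deg\gamma_1$. By (F4), there is $q\in\mathbb Q$ such that $\gamma_1+qh'$ is nonzero and generates $F(\gamma_1,h')$. The tuple $(\gamma_1+qh',\gamma_2,\dots,\gamma_N)$ has the same degrees as before and generates $E_0(h)$. By maximality, $h\in E_0$. ∎

Let $H\subset L^\times$ be the set of fractions $b/a$ with $0\ne b\in B_\lambda$ and $0\neq a\in A_\mu$ for some $\lambda,\mu$. It is a group, since
$$\frac1b=\frac{\prod_{\sigma\ne1}\sigma b}{\prod_\sigma\sigma b}.$$
It generates $L$ over $K$ by (iv).

Take $\deg=v$. Since $\Gamma\subset v(H)\subset\frac1g\Gamma$, the group $v(H)$ is free of rank $N$. Passing to a common denominator shows that the elements of a given degree form a vector space together with $0$.

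Lemma 4 gives $L=K(\gamma_1,\dots,\gamma_N)$ with $\gamma_i\in H$. After dropping their denominators, the $\gamma_i$ lie in $\bigcup_\lambda B_\lambda$, so they are integral homogeneous.

Choose a $K$-basis $e_1,\dots,e_g$ of $L$ consisting of monomials in the $\gamma_i$. Put $c=\det(\sigma e_j)^2$ and $\mu=2\sum_jv(e_j)$. Then $c\in B_\mu\cap A=A_\mu$, so $c$ is a homogeneous polynomial. By (F1), $c\neq0$ and
$$cB\subset\sum_j Ae_j\subset A[\gamma_1,\dots,\gamma_N].$$
This completes the proof of Theorem 1. ∎

## 5. The classical case

**Corollary 5 (Abhyankar–Jung; Newton–Puiseux when $n=1$).** *If $\Delta$ is a monomial times a unit, then the roots of $P$ lie in $k_1[[x_1^{1/g},\dots,x_n^{1/g}]]$ for some finite extension $k_1/k$.*

*Proof.* Choose the $\alpha_i$ linearly independent over $\mathbb Q$. Let $b\in B_\lambda$, and write $g\lambda=\langle\alpha,\beta\rangle$ with $\beta\in\mathbb Z_{\ge0}^n$. Then $A_{i\lambda}\subset k\,x^{i\beta/g}$ for every $i$. Since $b$ is a root of a polynomial (1), the quotient $b/x^{\beta/g}$ is algebraic over $k$. Now apply (iv). ∎

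## Appendix. Arbitrary discriminants

Theorems 4.2 and 5.12 of [R1] describe the roots of an arbitrary monic polynomial. Both follow from Lemma 4 and standard valuation theory. I claim no novelty for the method here. The averaging argument is a familiar one in residue characteristic zero (compare [Ax]).

### Setting

We use the setting in which those theorems are stated. Now $\nu$ is an Abhyankar valuation of $A$, whose value group $\Gamma\subset\mathbb R$ is free of rank $N$. Let
$$\mathcal G=\operatorname{gr}_\nu K=\bigoplus_\lambda\mathcal G_\lambda,$$
with $\mathcal G_\lambda=0$ for $\lambda\notin\Gamma$. The completion $\widehat K$ is identified with the field of series $\sum f_\lambda$, $f_\lambda\in\mathcal G_\lambda$, that have finitely many terms below each bound.

Call $Z^s+a_1Z^{s-1}+\dots+a_s$ *$\lambda$-homogeneous* if $a_i\in\mathcal G_{i\lambda}$ for all $i$. An element is *integral homogeneous* if its minimal polynomial over $\widehat K$ has this form with all $a_i\in\operatorname{gr}_\nu A$.

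Let $V$ be one of the following rings, and let $F$ be its fraction field.

1. The ring $\widehat V$.
2. The ring $V^{\rm fg}$ of series supported in a finitely generated subsemigroup of $\mathbb R_{\geq 0}$.
3. For $\nu$ monomial, the ring $\mathcal V_\alpha$ of series in $V^{\rm fg}$ with $f_\lambda=a_\lambda/\theta^{m(\lambda)}$. Here $a_\lambda$ and $\theta$ are homogeneous polynomials, and $m$ is bounded by an affine function.

**Theorem A.** *Every finite extension $E$ of $F$ is generated by $N$ integral homogeneous elements.*

Apply this to the splitting field of a monic polynomial over the valuation ring of a finite extension of $F$. Its roots have nonnegative value, so they lie in the valuation ring $V[\langle\gamma_1,\dots,\gamma_N\rangle]$ of $F(\gamma_1,\dots,\gamma_N)$. Cases 1 and 2 give [R1, Theorem 4.2], and case 3 gives [R1, Theorem 5.12].

### Proof of Theorem A

**Step 1: $V$ is a Henselian valuation ring.** Let $\mathfrak n\subset V$ consist of the elements of positive value. Any finite subset of $\mathfrak n$ lies in an additive group $I\subset\mathfrak n$ that is closed in $\widehat V$ and stable under products:

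- In case 1, take $I=\mathfrak n$.
- In case 2, take the series supported in $S\setminus\{0\}$, for a suitable finitely generated semigroup $S$.
- In case 3, require also that $\theta^{\lfloor r\lambda\rfloor}f_\lambda\in k[x]$ for all $\lambda$, for suitable $\theta$ and $r$.

So a power series with integer coefficients, evaluated at elements of $\mathfrak n$, gives an element of $V$. In particular $1+\mathfrak n$ is a group.

If $f\in V$ has lowest term $f_\mu$, then $f/f_\mu\in1+\mathfrak n$. For the support condition, suppose that $f$ is supported in $S$ and that $S$ has generators at most $M$. Then $T=(S-\mu)\cap\mathbb R_{\ge0}$ lies in the semigroup generated by $S$ and the finite set $T\cap[0,M]$. For the denominator condition, multiply $\theta$ by the numerator of $f_\mu$. Since $V$ contains $\mathcal G_\lambda$ for all $\lambda\ge0$, it follows that $V$ is the valuation ring of $\nu|_F$.

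Every polynomial $Z^s+Z^{s-1}+h_2Z^{s-2}+\dots+h_s$ with $h_i\in\mathfrak n$ has a root in $V$. Indeed, $Z^s+Z^{s-1}$ has derivative $\pm1$ at its root $-1$, so this root lifts to a power series in the $h_i$ with integer coefficients. This property characterizes Henselian valuation rings [EP, Theorem 4.1.3]. Thus $\nu$ extends uniquely to $\overline F$, and conjugates over $F$ have equal values.

**Step 2: homogeneous elements.** View $\overline F$ inside an algebraic closure of $\widehat K$. Let $H_\lambda\subset\overline F$ be the set of roots of $\lambda$-homogeneous polynomials.

By the theorem on symmetric functions, $H_\lambda$ is a $\mathbb Q$-vector space and $H_\lambda H_\mu\subset H_{\lambda+\mu}$. A nonzero $\gamma\in H_\lambda$ has value $\lambda$, since otherwise the nonzero terms of its equation would have distinct values. Reversing the equation gives $\gamma^{-1}\in H_{-\lambda}$.

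Give $Z$ weight $\lambda$, and write $\operatorname{in}Q$ for the part of lowest weight of $Q\in\widehat K[Z]$. Let $Q$ be a $\lambda$-homogeneous polynomial of least degree vanishing at $\gamma$. A monic factorization $Q=Q_1Q_2$ over $\widehat K$ gives $Q=\operatorname{in}Q_1\cdot\operatorname{in}Q_2$, a factorization into $\lambda$-homogeneous polynomials of the same degrees. So $Q$ is irreducible over $\widehat K$. Multiplying $\gamma$ by a common homogeneous denominator of the coefficients of $Q$ makes it integral homogeneous.

**Step 3: each $z\in E^\times$ of value $\lambda$ satisfies $\nu(z-\gamma)>\lambda$ for some $\gamma\in H_\lambda\cap E$.** Let $Q$ be the minimal polynomial of $z$ over $F$, of degree $s$. All its roots have value $\lambda$. So $\operatorname{in}Q$ is $\lambda$-homogeneous of degree $s$, and $\nu((\operatorname{in}Q)(z))>s\lambda$.

Hence some root $\gamma$ of $\operatorname{in}Q$ satisfies $\nu(z-\gamma)>\lambda$. The conjugates of $\gamma$ over $E$ lie in $H_\lambda$ and satisfy the same inequality. Replace $\gamma$ by their average.

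**Step 4: conclusion.** Let $H=E^\times\cap\bigcup_\lambda H_\lambda$ and $E_0=F(H)$. If $E\neq E_0$, choose a nonzero $z\in E$ of trace zero over $E_0$. Step 3 gives $\gamma\in E_0$ with $\nu(z-\gamma)>\nu(z)=\nu(\gamma)$. Averaging over the conjugates of $z$ over $E_0$ gives $\nu(-\gamma)>\nu(\gamma)$, which is absurd. So $E=F(H)$.

Taking norms shows that $\Gamma\subset\nu(H)\subset\frac1{[E:F]}\Gamma$. Lemma 4 now gives $N$ generators in $H$, and Step 2 makes them integral homogeneous. ∎
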